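\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\sn}{\mathsf n}
\newcommand{\Deff}{\Delta_{\mathrm{eff}}}
\newcommand{\dt}{\,\frac{dt}{t}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Limit of Compressive Operator Identification in Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One probing signal identifies a linear operator whose spreading function occupies a known region of area below one. Heckel and B\"olcskei showed that, for almost all operators and in the absence of noise, the region need not be known. We find the corresponding limit in noise. Let the unknown support be a union of cells of area $1/L$, drawn from an arbitrary family $\F$ of supports of area $\Delta$, and let each active cell carry $r$ Gaussian coefficients. As $L$ and the SNR grow, with $\log L=O(r\log\mathsf{SNR})$, the threshold for stable identification is
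\[
\Delta+\frac{\log|\F|}{Lr\log\mathsf{SNR}}=1 .
\]
The shape of the supports plays no role. If nothing is known about the support, the critical SNR is $L^{\Delta/(r(1-\Delta))}$ to first order in the exponent. A cubic chirp with a faint random dither attains the limit for every family and for every support in it.
\end{abstract}

\section{Introduction}
A radar or a channel sounder transmits a signal $x$, records the response
\begin{equation}
(Hx)(t)=\iint s_H(\tau,\nu)\,x(t-\tau)\,e^{2\pi\mathrm i\nu t}\,d\nu\,d\tau ,
\end{equation}
and has to infer the spreading function $s_H$ of the operator $H$. By the criterion of Kailath \cite{K} and Bello \cite{B}, made rigorous in \cite{KP,PW06}, the critical area for a known support of $s_H$ is one. Heckel and B\"olcskei \cite{HB11,HB13} treated unknown supports; see also \cite{PW16}. They found that the critical area drops to $1/2$ if all operators have to be identified, and stays at one if almost all operators suffice.

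These results rest on the nonvanishing of the minors of an $L\times L^2$ Gabor matrix \cite{LPW,M}, where $1/L$ is the area of a resolution cell. They do not say how much noise can be tolerated as $L$ grows, and in \cite{HB13} the noisy case is assessed numerically. This leaves open the question that the criterion is meant to answer: at a given signal-to-noise ratio (SNR) and observation time, which operators can be identified, and what does ignorance of the support cost?

\paragraph*{Contributions}
We show that in noise the area has to be replaced by the area plus a normalized entropy of the support. Stable identification is possible when this sum is below one and impossible when it is above one. The converse applies to arbitrary measurement matrices with bounded columns. Hence the restriction to a single probing signal, which leaves $L$ free parameters instead of $L^3$, costs nothing at this order. The guarantee holds for every support, for every area below one, and already for one coefficient per cell, where subspace methods such as MUSIC do not apply.

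The main step is a heat-flow argument that locates worst-case supports of size proportional to $L$ from a coherence bound. The usual coherence arguments for worst-case supports stop at size $\sqrt L$.

\paragraph*{Relation to previous work}
For Gabor matrices, coherence arguments recover order $\sqrt L$ active cells \cite{HS,PRT}. Random probes recover order $L/\log L$ cells of a fixed operator \cite{PR}, and $L/\mathrm{polylog}\,L$ cells uniformly and stably \cite{KMR}. In all these results the area tends to zero. Full spark windows \cite{LPW,M,Li} reach area one but come without a noise threshold. Explicit restricted isometries, which need not be Gabor matrices, have recently reached sparsity $L^{2/3-o(1)}$ \cite{KM}. Information-theoretic limits of noisy sparse recovery have been studied mainly for matrices with independent entries \cite{TN,WV,RG,JR,SC}. There are $e^{\Theta(L\log L)}$ supports but only $L$ entries in the probe, so union bounds based on independent matrix entries are not available here. To our knowledge, no earlier result identifies arbitrary unknown supports of a fixed positive area at an SNR polynomial in $L$.

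Several ingredients are borrowed. The reduction to a Gabor matrix is from \cite{PW06,HB11}, the chirp is Alltop's \cite{Al}, and Lemma~\ref{le:chirp}(a) is Welch's computation \cite{W}. The extremal monomial in the proof of Lemma~\ref{le:dither} adapts \cite{LPW,M}. The plan of forcing successful decoding out of an entropy budget is inspired by work on Reed--Muller codes \cite{Ku,RP}. Lemma~\ref{le:pair} is a form of the classical union--Bhattacharyya bound; compare \cite{TN}.

\paragraph*{Notation}
Vectors and matrices are bold, $^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or Frobenius norm. The column space of $\mb B$ is $\mc R(\mb B)$, and $\mb P_{\mc V}$ is the orthogonal projection onto $\mc V$. We write $\sn(\mb B,u)$ for the number of eigenvalues of $\mb B^H\mb B$ that are at most $u^2$. By interlacing, appending $k$ columns increases $\sn$ by a number between $0$ and $k$. A standard Gaussian matrix has independent $\mc{CN}(0,1)$ entries. The symmetric difference of sets is $\triangle$, logarithms are natural, and ``whp'' means with probability tending to one.

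\section{Problem Formulation}
Fix $T>0$ and a prime $L$, and let $\Sigma=\mathbb Z_L^2$ and $\omega=e^{2\pi\mathrm i/L}$. The cell $\lambda=(k,l)\in\Sigma$ is the translate of $U=[0,T)\times[0,1/(TL))$ by $(kT,l/(TL))$. A support is a set $\Gamma\subseteq\Sigma$ of cells, and its area is $|\Gamma|/L$. Define time-frequency shifts on $\C^L$ by $[\mb T_\lambda\mb c]_i=\omega^{li}c_{i-k}$. Let $\A(\mb c)$ be the $L\times L^2$ matrix with columns $\mb c_\lambda=\mb T_\lambda\mb c$, and let $\A_\Gamma(\mb c)$ consist of the columns in $\Gamma$. We omit the argument when it is $\mb c$. Every $\mb c$ satisfies
\begin{equation}
\A\A^H=L\|\mb c\|^2\,\mb I. \label{eq:tight}
\end{equation}

The probing signal is $x(t)=\sqrt{TL}\sum_{k\in\mathbb Z}c_k\delta(t-kT)$, with $L$-periodic weights. By \cite[Sec.~V]{HB11}, after reflecting and rescaling the weights, a unitary transform maps $Hx$ to $\A\,\mb s(t,f)$, $(t,f)\in U$. Here the entry $s_\lambda$ of $\mb s$ is the restriction of $s_H$ to the cell $\lambda$, up to a phase.

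\subsubsection*{Restrictions on the spreading function}
As in \cite{HB13}, we expand each $s_\lambda$ in $r$ fixed orthonormal functions on $U$. The response then has $d=Lr$ degrees of freedom. If it is observed in white Gaussian noise, a sufficient statistic is
\begin{equation}
\mb Y=\A\mb S+\sigma\mb W, \label{eq:model}
\end{equation}
where $\mb S\in\C^{L^2\times r}$ holds the coefficients and $\mb W\in\C^{L\times r}$ is standard Gaussian. The rows of $\mb S$ outside $\Gamma$ vanish, and the rows in $\Gamma$ form a standard Gaussian matrix independent of $\mb W$. This is the uncorrelated scattering model. It is also a quantitative version of ``almost all operators,'' since $\mb S/\|\mb S\|$ is uniform on the unit sphere of operators supported on $\Gamma$. The support is not random. It is an unknown member of a given nonempty family $\F$.

We let $L\to\infty$ through the primes, and allow $r$, $\sigma$ and $\F$ to depend on $L$. Put $\mathsf{SNR}=\sigma^{-2}$ and $\ell=\log\mathsf{SNR}$. We assume throughout that
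\begin{equation}
\ell\to\infty,\qquad \log L=O(r\ell). \label{eq:regime}
\end{equation}

\subsection{Identifiability}
A \emph{probe} is a possibly random vector $\mb c$ with $\|\mb c\|\le2$. It is independent of the operator and the noise, and known to the receiver.

\begin{definition}
The probe $\mb c$ \emph{identifies} $\F$ if there is an estimator $\hat{\mb S}(\mb c,\mb Y)$ with
\begin{equation}
\max_{\Gamma\in\F}\E\|\hat{\mb S}-\mb S\|^2=o(d). \label{eq:ident}
\end{equation}
It is \emph{stable} on $\F$ if
\begin{equation}
\max_{\Gamma\in\F}\E\,\sn(\A_\Gamma,\sigma^\gamma)=o(L)\quad\text{for every fixed }\gamma>0. \label{eq:stable}
\end{equation}
The family $\F$ is \emph{stably identifiable} if some probe has both properties.
\end{definition}

Since $\E\|\mb S\|^2$ is $d$ times the area, \eqref{eq:ident} asks for a vanishing relative error at any fixed area. Condition \eqref{eq:stable} takes the place of the lower stability bound in \cite{HB11}. It says that, were the support known, noise would be amplified by at most $\mathsf{SNR}^{o(1)}$ in all but $o(L)$ directions.

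\section{Main Results}
Let $\F_n=\{\Gamma\in\F:|\Gamma|=n\}$. We define the \emph{effective area} of $\F$ as
\begin{equation}
\Deff(\F)=\max_{n:\,\F_n\ne\emptyset}\left(\frac nL+\frac{\log|\F_n|}{Lr\log\mathsf{SNR}}\right). \label{eq:deff}
\end{equation}

\begin{theorem}\label{th:main}
The family $\F$ is stably identifiable if $\limsup\Deff(\F)<1$, and it is not stably identifiable if $\limsup\Deff(\F)>1$. In the first case one can use the probe \eqref{eq:probe}, whose distribution depends only on $L$ and $\sigma$.
\end{theorem}

For $|\F|=1$ this is the Kailath--Bello criterion, with a guarantee that is uniform over all shapes of the support. The other extreme is the family $\mc X(\Delta)=\{\Gamma:|\Gamma|\le\Delta L\}$ of \cite{HB11}.

\begin{theorem}\label{th:blind}
Fix $\Delta>0$ and suppose that $r\log\mathsf{SNR}/\log L\to\kappa\in(0,\infty)$. If $\Delta<\kappa/(1+\kappa)$, then $\mc X(\Delta)$ is stably identifiable. If $\Delta>\kappa/(1+\kappa)$, then it is not, and no deterministic probe, stable or otherwise, identifies it.
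\end{theorem}

For example, with $r=1$ the critical SNR is $L^{1+o(1)}$ at area $1/2$ and $L^{9+o(1)}$ at area $0.9$. Nothing special happens at area $1/2$. The absence of a penalty found in \cite{HB11} corresponds to the limit $\kappa\to\infty$.

These are information-theoretic results. Our estimator is not claimed to be computationally efficient, and the error is averaged over the coefficients, the noise and the probe. For random probes that violate \eqref{eq:stable} we obtain only the weaker necessary condition $\Delta\le\kappa$.

\section{Necessity in Theorems \ref{th:main} and \ref{th:blind}}
The following lemma uses only that the columns of $\A$ have norm at most $2$.

\begin{lemma}\label{le:fano}
Let $\mb c$ identify a family $\F$ whose members all have size $n\le2L$, and let $\Gamma$ be uniform on $\F$. Then
\[
\log|\F|\le-r\,\E\log\det(\A_\Gamma\A_\Gamma^H+\sigma^2\mb I)+O(d)+o(L\log L).
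\]
\end{lemma}
\begin{IEEEproof}
Let $\hat\Gamma$ be the set of rows of $\hat{\mb S}$ with squared norm at least $\beta r$. By the Chernoff bound, an active row of $\mb S$ has squared norm below $4\beta r$ with probability at most $4e\beta$. Every other misclassified row contributes at least $\beta r$ to the squared error. Thus $\E|\Gamma\triangle\hat\Gamma|\le4e\beta n+o(L)/\beta$, which is $o(L)$ if $\beta\to0$ slowly enough. The conditional entropy of $\Gamma$ given $\hat\Gamma$ is then $o(L\log L)$, so
\[
\log|\F|\le I(\Gamma;\mb Y\,|\,\mb c)+o(L\log L).
\]
The differential entropy of $\mb Y$ given $\mb c$ is at most $O(d)$, because $\E\|\mb Y\|^2=O(d)$. Given $(\mb c,\Gamma)$, the $r$ columns of $\mb Y$ are independent Gaussian vectors with covariance $\A_\Gamma\A_\Gamma^H+\sigma^2\mb I$. Subtracting the two entropies gives the claim.
\end{IEEEproof}

By \eqref{eq:regime}, the error terms in Lemma~\ref{le:fano} are $o(d\ell)$.

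\begin{IEEEproof}[Necessity in Theorem \ref{th:main}]
Let $\mb c$ identify $\F$ and be stable on it, and let $n$ attain the maximum in \eqref{eq:deff}. Since $\sn(\A_\Gamma,\cdot)\ge n-L$, stability gives $n\le L+o(L)$. At least $n-\sn(\A_\Gamma,\sigma^\gamma)$ eigenvalues of $\A_\Gamma\A_\Gamma^H+\sigma^2\mb I$ exceed $\sigma^{2\gamma}$, and all are at least $\sigma^2$. Lemma~\ref{le:fano}, applied to $\F_n$, yields
\[
\log|\F_n|\le(L-n)r\ell+\gamma d\ell+o(d\ell).
\]
As $\gamma$ is arbitrary, $\limsup\Deff(\F)\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:blind}, given Theorem \ref{th:main}]
For $n=O(L)$ we have $\log\binom{L^2}{n}=n\log L+O(L)$. Hence $\Deff(\mc X(\Delta))\to\Delta(1+1/\kappa)$, and only the statement on deterministic probes remains.

We may assume $\Delta<1$. We may also assume $\|\mb c\|=2$, as the receiver can attenuate its observation and add noise. Let $n=\lfloor\Delta L\rfloor$. By \eqref{eq:tight} and the Cauchy--Binet formula,
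\[
\sum_{|\Gamma|=n}\det(\A_\Gamma^H\A_\Gamma)=\binom Ln(4L)^n\ge(4L)^n .
\]
There are $L^ne^{O(L)}$ terms, each at most $4^n$. So at least $L^n/2$ of them are at least $e^{-O(L)}$. Lemma~\ref{le:fano}, applied to these supports, gives $n\log L\le(L-n)r\ell+o(d\ell)$, that is, $\Delta\le(1-\Delta)\kappa$.
\end{IEEEproof}

For an arbitrary probe, bounding the determinant in Lemma~\ref{le:fano} below by $\sigma^{2L}$ gives the condition $\Delta\le\kappa$ mentioned above.

\section{Sufficiency in Theorem \ref{th:main}}
If $\ell>(\log L)^{3/2}$, the receiver adds noise until $\ell=(\log L)^{3/2}$. This changes $\Deff$ by $o(1)$, preserves \eqref{eq:regime}, and only strengthens \eqref{eq:stable}. We may therefore assume, for a fixed $\varepsilon\in(0,1/4)$ and all large $L$, that
\begin{equation}
\ell\le(\log L)^{3/2},\qquad \Deff(\F)\le1-4\varepsilon. \label{eq:hyp}
\end{equation}
In particular $|\Gamma|\le(1-4\varepsilon)L$ on $\F$. Implied constants may depend on $\varepsilon$ and on the constant in \eqref{eq:regime}.

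\subsubsection*{The probe}
Put $\rho=e^{-2\sqrt\ell}$ and $m=\lceil\ell\rceil$. For each $G\in\mathrm{SL}_2(\mathbb Z_L)$ there is a unitary $\mb U_G$ such that $\mb U_G\mb T_\lambda\mb U_G^H$ is a unimodular multiple of $\mb T_{G\lambda}$ for all $\lambda$ (the Weil representation; see \cite{Ap}). Draw $G$ uniformly, and draw $\xi,\zeta$ uniformly from the unit circle, all independently. Let $g_i=\xi^{i^2}/\sqrt{2m}$ for $0\le i<2m$ and $g_i=0$ for $2m\le i<L$. The probe is
\begin{equation}
\mb c=\mb a+\rho\,\mb h,\qquad a_i=\omega^{i^3}/\sqrt L,\qquad \mb h=\zeta\,\mb U_G^H\mb g. \label{eq:probe}
\end{equation}
Both $\mb a$ and $\mb h$ are unit vectors. The next two lemmas describe what each contributes. Their proofs are in the appendix.

\begin{lemma}\label{le:chirp}
(a) For all weights $w_\lambda\ge0$,
\[
\Big\|\sum_\lambda w_\lambda\mb a_\lambda\mb a_\lambda^H-\frac{\sum_\lambda w_\lambda}{L}\,\mb I\Big\|^2\le\sum_\lambda w_\lambda^2 .
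\]
(b) For a subspace $\mc V\subseteq\C^L$ with $\dim\mc V\le(1-4\varepsilon)L$, the set
\[
\mc N(\mc V)=\{\lambda:\|\mb P_{\mc V}\mb a_\lambda\|^2\ge1-3\varepsilon\}
\]
has at most $L/\varepsilon^2$ elements. Let $\mc U$ be a subspace of codimension at most $k$, and let $\mb Q$ project onto $\mc U\cap\mc V^\perp$. If $|\Theta|\le L$ and $\|\mb Q\mb a_\lambda\|^2\le\varepsilon$ for all $\lambda\in\Theta$, then $|\Theta\setminus\mc N(\mc V)|\le k/\varepsilon^2$.
\end{lemma}

\begin{lemma}\label{le:dither}
Uniformly over all fixed $\Gamma\subseteq\Sigma$ with $|\Gamma|\le L$:

(a) $\E\|\A_\Gamma(\mb h)\A_\Gamma(\mb h)^H\|^2\le2L$ and $\|\A_\Gamma(\mb a)\A_\Gamma(\mb a)^H\|^2\le2L$;

(b) $\E\,\sn(\A_\Gamma(\mb c),\sigma^\gamma)=O(L/\sqrt\ell)$ for every fixed $\gamma>0$.
\end{lemma}

Part (b) shows that the probe is stable. It remains to prove \eqref{eq:ident}.

\subsubsection*{Reduction to a Bayesian problem}
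The family $\F$ is finite. By the minimax theorem \cite{F}, the infimum of the left side of \eqref{eq:ident} over estimators is the largest Bayes risk over priors on $\F$. So fix an arbitrary sequence of priors $\mu$, and let $\Gamma\sim\mu$ be independent of $\mb c$.

Let $(\Gamma',\mb S')$ be a \emph{replica}: a sample from the posterior given $(\mb c,\mb Y)$, drawn with fresh randomness. The pairs $(\Gamma,\mb S)$ and $(\Gamma',\mb S')$ are exchangeable, and the Bayes risk is $\frac12\E\|\mb S-\mb S'\|^2$. Since $\|\mb S-\mb S'\|^2/d$ has a bounded second moment, it suffices to prove
\begin{equation}
\|\mb S-\mb S'\|^2=o(d)\quad\text{whp}. \label{eq:goal}
\end{equation}
We do this in the next section. To compare $\Gamma$ with $\Gamma'$ we use the following lemma, also proved in the appendix.

\begin{lemma}\label{le:pair}
Let $\Gamma$ have any distribution on a finite set. Given $\Gamma=\Theta$, let the $r$ columns of $\mb Y$ be independent proper complex Gaussian vectors with arbitrary means and covariance $\mb C_\Theta\succ0$. Let $\Gamma'$ be a sample from the posterior given $\mb Y$. For $K\ge4$, let $k(\Theta,\Theta')$ be the number of eigenvalues of $\mb C_\Theta^{-1}\mb C_{\Theta'}$ outside $[1/K,K]$. Then every symmetric set $\mc E$ of pairs satisfies
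\[
\PP\big((\Gamma,\Gamma')\in\mc E\big)\le\max_\Theta\sum_{\Theta':\,(\Theta,\Theta')\in\mc E}\big(2/\sqrt K\big)^{r\,k(\Theta,\Theta')} .
\]
Moreover, $\mb z^H\mb C_{\Theta'}\mb z\le K\,\mb z^H\mb C_\Theta\mb z$ for all $\mb z$ in a subspace $\mc U$ of codimension at most $k(\Theta,\Theta')$.
\end{lemma}

\section{Recovering the Spreading Function}
We first narrow the $L^2$ cells down to a list of $L^{1+o(1)}$. We then recover the support, and finally the coefficients. The first stage uses only the degraded observation
\[
\mb F=\mb Y+\sqrt{t_1-\sigma^2}\,\mb W_1,\qquad t_1=e^{-(1-\varepsilon)\ell},
\]
where $\mb W_1$ is an independent standard Gaussian matrix. The remaining precision of $\mb Y$ is saved for the second stage.

\subsection{Localizing the support}
\begin{proposition}\label{pr:list}
From $(\mb c,\mb F)$ and independent randomness one can compute a set $\Omega\subseteq\Sigma$ such that $|\Omega|\le L^{1+o(1)}$ and, whp, $|\Gamma\setminus\Omega|\le L/\ell^2$.
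\end{proposition}

The idea is as follows. Since $\Deff<1$, the observation has too little entropy to fill the space, so its log-density is curved in a constant fraction of all directions. Along the column of an active cell it is flat, because the coefficient of that cell has a smooth distribution. If the posterior of $\Gamma$ were spread over many cells, Lemma~\ref{le:chirp}(a) would make these flat directions isotropic. The two facts would then contradict each other.

\begin{IEEEproof}
Let $\mb W_2$ be another independent standard Gaussian matrix, and put $\mb Y_t=\mb F+\sqrt{t-t_1}\,\mb W_2$. All integrals in $t$ run over $[2t_1,\rho]$, so that $\int dt/t\le\ell$. For each $t$ we have $\mb Y_t=\A\mb S+\sqrt t\,\mb V_t$, with $\mb V_t$ standard Gaussian and independent of $(\mb c,\Gamma,\mb S)$.

Identify $\C^{L\times r}$ with $\C^d$. Let $p=p_t$ be the density of $\mb Y_t$ given $\mb c$, and let $\partial_i,\bar\partial_i$ be the Wirtinger derivatives, so that $\partial_tp=\sum_i\partial_i\bar\partial_ip$. All densities below are finite Gaussian mixtures. Their logarithmic derivatives grow at most polynomially, which justifies the integrations by parts. Inside expectations, functions on $\C^d$ are evaluated at $\mb Y_t$. Define
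\[
\mb Z=\E[\mb V_t\,|\,\mb c,\mb Y_t],\qquad
\mb M=\mb I-\mathrm{Cov}(\mb V_t\,|\,\mb c,\mb Y_t),\qquad
R=d-\E\big[\|\mb V_t\|^2\,\big|\,\mb c,\mb Y_t\big].
\]
Then $\E|R|\le\sqrt d$, and differentiating the Gaussian kernel gives
\begin{equation}
\bar\partial_i\log p=-\frac{Z_i}{\sqrt t},\qquad
\bar\partial_i\partial_{i'}\log p=-\frac{M_{ii'}}{t},\qquad
\partial_t\log p=-\frac Rt,\qquad
\tr\mb M=\|\mb Z\|^2+R. \label{eq:basic}
\end{equation}

Let $J(t)=\E\|\partial\log p\|^2\le d/t$. For a density solving $\partial_tp=\frac14\nabla^2p$, the real Fisher information $\E\|\nabla\log p\|^2=4J$ has derivative $-\frac12\E\|\mathrm{Hess}\log p\|^2$; see \cite{V}. For real $f$ we have $\|\mathrm{Hess}f\|^2=8\|\partial\bar\partial f\|^2+8\|\partial\partial f\|^2$. Hence $J'\le-\E\|\mb M\|^2/t^2$, and integrating $-tJ'$ by parts gives
\begin{equation}
\int\E\|\mb M\|^2\dt\le d+d\ell. \label{eq:hess}
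\end{equation}

\emph{Step 1: the entropy deficit.} We claim that, whp,
\begin{equation}
\int\|\mb Z\|^2\dt\ge\frac{\varepsilon^2d\ell}{4}. \label{eq:large}
\end{equation}
Write $n=|\Gamma|$. Except with probability $(L+1)e^{-L}$, we have $\mu(\Gamma)\ge e^{-L}/|\F_n|$. Since $\|\A_\Gamma\|^2\le4L$,
\[
\log\det(\A_\Gamma\A_\Gamma^H+2t_1\mb I)\le(L-n)\log t_1+O(L).
\]
Keep only the term of the true support in the mixture $p_{2t_1}$. Its Gaussian exponent is at least $-2d$ whp. So, by \eqref{eq:hyp}, whp
\[
\log p_{2t_1}(\mb Y_{2t_1})\ge(L-n)r(1-\varepsilon)\ell-\log|\F_n|-O(d)\ge3\varepsilon d\ell-O(d).
\]
On the other hand, $\log p_\rho\le d\log(1/\rho)=2d\sqrt\ell$ everywhere. Differentiate $\log p_t(\mb Y_t)$ along the smooth path $t\mapsto\mb Y_t$ and use \eqref{eq:basic}. Whp,
\[
2\varepsilon d\ell\le\log p_{2t_1}(\mb Y_{2t_1})-\log p_\rho(\mb Y_\rho)
=\int\Big(R+\sqrt{\tfrac{t}{t-t_1}}\;\mathrm{Re}\langle\mb Z,\mb W_2\rangle\Big)\dt .
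\]
Whp, $\int|R|\,dt/t\le\varepsilon d\ell$ and $\|\mb W_2\|^2\le2d$. The Cauchy--Schwarz inequality now gives $\varepsilon d\ell\le2\sqrt{d\ell}\,(\int\|\mb Z\|^2dt/t)^{1/2}$, which is \eqref{eq:large}.

\emph{Step 2: a potential for the posterior.} Discard the cells with $\PP(\lambda\in\Gamma)=0$. Let
\[
u_\lambda=\PP(\lambda\in\Gamma\,|\,\mb c,\mb Y_t),\qquad q_\lambda=p\,u_\lambda .
\]
Each $q_\lambda$ solves the same heat equation as $p$, and $\sum_\lambda u_\lambda\le L$. Put $\eta=\sqrt\ell/\log L$ and $\alpha=1-\eta$. For large $L$ we have $\eta\le1/2$, and $\rho=L^{-2\eta}$. Define
\[
\Phi=\sum_\lambda u_\lambda^\alpha,\qquad D=\ell L+\Phi,\qquad w_\lambda=u_\lambda^\alpha/D .
\]
The quantity $\Phi$ measures how widely the posterior is spread. H\"older's inequality gives $\Phi\le L^{1+\eta}=Le^{\sqrt\ell}$, so $\log D$ ranges over an interval of length at most $2\sqrt\ell$.

For a smooth function $\Psi$ of $(u_\lambda)$, the chain rule gives
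\[
\Big(\partial_t-\sum_i\partial_i\bar\partial_i\Big)(p\Psi)=-p\sum_{i,\lambda,\lambda'}\frac{\partial^2\Psi}{\partial u_\lambda\partial u_{\lambda'}}\,\partial_iu_\lambda\,\bar\partial_iu_{\lambda'} .
\]
Take $\Psi=\log D$ and integrate over $\C^d$ and over $t$. This yields
\begin{equation}
\int\E\Big[\alpha\eta\sum_\lambda w_\lambda\|\partial\log u_\lambda\|^2+\|\partial\log D\|^2\Big]dt\le2\sqrt\ell. \label{eq:diss}
\end{equation}

\emph{Step 3: flatness along active columns.} For $1\le j\le r$, let $\mb e=\mb e_{\lambda j}\in\C^{L\times r}$ have $\mb c_\lambda$ as its $j$th column and zeros elsewhere. Let $\partial_{\mb e}=\sum_ie_i\partial_i$, and define three families indexed by $(\lambda,j)$:
\[
\dot u=\partial_{\mb e}\log u_\lambda,\qquad \dot D=\partial_{\mb e}\log D,\qquad \dot q=\partial_{\mb e}\log q_\lambda .
\]
For such a family put $\|f\|_*^2=\int\E\sum_{\lambda,j}w_\lambda|f_{\lambda j}|^2\,dt$. For fixed $\lambda$ the $\mb e_{\lambda j}$ are orthogonal and have norm at most $2$. Also $\sum_\lambda w_\lambda\le1$. So \eqref{eq:diss} gives
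\begin{equation}
\|\dot u\|_*^2\le16\sqrt\ell/\eta=16\log L,\qquad \|\dot D\|_*^2\le8\sqrt\ell. \label{eq:ud}
\end{equation}

Moving $\mb Y_t$ along $\mb e$ is the same as changing the coefficient $S_{\lambda j}$. Gaussian integration by parts in that coefficient gives
\[
\dot q=-\E\big[\,\overline{S_{\lambda j}}\,\big|\,\mb c,\mb Y_t,\lambda\in\Gamma\big].
\]
Two applications of Jensen's inequality, together with $2\le2/\alpha\le4$, show that
\[
\E\big[u_\lambda^\alpha|\dot q|^2\big]\le\big(\E\big[u_\lambda|\dot q|^{2/\alpha}\big]\big)^\alpha\le2\,\PP(\lambda\in\Gamma)^\alpha .
\]
The sum of the right side over $\lambda$ is at most $2L^{1+\eta}$. As $D\ge L$ and $t\le\rho$, we get
\begin{equation}
\|\dot q\|_*^2\le2r\rho L^\eta\le2r. \label{eq:q}
\end{equation}

We have $\partial_{\mb e}\log p=\dot q-\dot u$ and $\partial_{\mb e}\log(pw_\lambda)=\dot q-\eta\dot u-\dot D$. By \eqref{eq:basic} and an integration by parts,
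\begin{equation}
\frac1t\,\E\big[w_\lambda\,\mb e^H\mb M\mb e\big]
=\E\Big[w_\lambda\,(\dot q-\eta\dot u-\dot D)\,\overline{(\dot q-\dot u)}\Big]. \label{eq:key}
\end{equation}
Let $\bar{\mb M}$ be the sum of the $r$ diagonal $L\times L$ blocks of $\mb M$, and let $\mb B=\sum_\lambda w_\lambda\mb c_\lambda\mb c_\lambda^H$. Sum \eqref{eq:key} over $(\lambda,j)$ and integrate in $t$. By \eqref{eq:ud}, \eqref{eq:q} and \eqref{eq:regime},
\begin{equation}
\begin{aligned}
\Big|\int\E\tr(\bar{\mb M}\mb B)\dt\Big|
&\le\big(\|\dot q\|_*+\eta\|\dot u\|_*+\|\dot D\|_*\big)\big(\|\dot q\|_*+\|\dot u\|_*\big)\\
&=O\big((\sqrt r+\ell^{1/4})\sqrt{r\ell}\big)=o(r\ell).
\end{aligned}\label{eq:flat}
\end{equation}

\emph{Step 4: isotropy.} Write $D\mb B=(\Phi/L)\mb I+\mb E$. We claim that $\E\|\mb E\|^2=O(L)$. Let $\mb G_a$ and $\mb G_h$ have columns $u_\lambda^{\alpha/2}\mb a_\lambda$ and $u_\lambda^{\alpha/2}\mb h_\lambda$, so that
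\[
D\mb B=(\mb G_a+\rho\mb G_h)(\mb G_a+\rho\mb G_h)^H .
\]
By Lemma~\ref{le:chirp}(a), $\|\mb G_a\mb G_a^H-(\Phi/L)\mb I\|^2\le\sum_\lambda u_\lambda^{2\alpha}\le L$.

For the other terms, distinguishing $u\ge L^{-2}$ from $u<L^{-2}$ shows that $\rho u^\alpha\le u+L^{-2}$. Since $\mb c$ determines $\mb h$, this and \eqref{eq:tight} give
\[
0\preceq\rho\,\mb G_h\mb G_h^H\preceq\E\big[\A_\Gamma(\mb h)\A_\Gamma(\mb h)^H\,\big|\,\mb c,\mb Y_t\big]+\mb I/L .
\]
By Jensen's inequality and Lemma~\ref{le:dither}(a), $\E\|\rho\mb G_h\mb G_h^H\|^2=O(L)$. The same holds for $\mb G_a$. Finally,
\[
\|\rho\mb G_a\mb G_h^H\|^2=\rho^2\tr(\mb G_a^H\mb G_a\mb G_h^H\mb G_h)\le\|\rho\mb G_a\mb G_a^H\|\,\|\rho\mb G_h\mb G_h^H\| ,
\]
and the claim follows.

By \eqref{eq:basic},
\[
\tr(\bar{\mb M}\mb B)=\frac{\Phi}{DL}\big(\|\mb Z\|^2+R\big)+\frac{\tr(\bar{\mb M}\mb E)}{D}.
\]
We have $\|\bar{\mb M}\|\le\sqrt r\,\|\mb M\|$ and $D\ge\ell L$. By \eqref{eq:hess}, the last term therefore contributes $O(\sqrt r\sqrt{d\ell}\sqrt{L\ell}/(\ell L))=O(r)$ to the integral in \eqref{eq:flat}. The term with $R$ contributes at most $\ell\sqrt d/L=o(r\ell)$. We conclude that
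\begin{equation}
\int\E\Big[\frac\Phi D\|\mb Z\|^2\Big]\dt=o(d\ell). \label{eq:dich}
\end{equation}

\emph{Step 5: the list.} Let $\Omega_t=\{\lambda:u_\lambda^\eta\ge\ell^{-3}\}$. Then $|\Omega_t|\le L\ell^{3/\eta}=L^{1+3\log\ell/\sqrt\ell}$, and $\sum_{\lambda\notin\Omega_t}u_\lambda\le\Phi/\ell^3$. Markov's inequality gives
\[
\PP\big(|\Gamma\setminus\Omega_t|>L/\ell^2\,\big|\,\mb c,\mb Y_t\big)\le\min\{1,\Phi/(\ell L)\}\le2\Phi/D .
\]
The receiver generates the path $(\mb Y_t)$, draws $t$ with density proportional to $\|\mb Z\|^2/t$, and outputs $\Omega=\Omega_t$. (If $\mb Z$ vanishes along the path, it outputs $\emptyset$.) The probability that \eqref{eq:large} holds and $|\Gamma\setminus\Omega|>L/\ell^2$ is at most
\[
\frac{4}{\varepsilon^2d\ell}\int\E\Big[\frac{2\Phi}{D}\|\mb Z\|^2\Big]\dt ,
\]
which tends to zero by \eqref{eq:dich}.
\end{IEEEproof}

\subsection{Support set recovery}
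The list $\Omega$ depends on the coefficients. We next confine the replica to a small family that does not.

\begin{proposition}\label{pr:few}
Let $\delta=\delta_L\in(0,2]$ and $b=\sqrt\delta L+d/\ell$. There are families $\mc G(\mb c,\Gamma)\subseteq\F$, depending only on $\mb c$ and $\Gamma$, such that $\log|\mc G(\mb c,\Gamma)|=O(b)$ and
\[
\PP\big(|\Gamma\triangle\Gamma'|\le\delta L,\ \Gamma'\notin\mc G(\mb c,\Gamma)\big)\to0 .
\]
\end{proposition}
\begin{IEEEproof}
Condition on $(\mb c,\mb F,\Omega)$. Since $\mb F$ and $\Omega$ are generated from $(\mb c,\mb Y)$, the replica is still a posterior sample given $\mb Y$. Given $\Gamma=\Theta$, the columns of $\mb Y$ are now independent Gaussian vectors with covariance
\[
\mb C_\Theta=f(\A_\Theta\A_\Theta^H+\sigma^2\mb I),\qquad f(x)=\big(x^{-1}+(t_1-\sigma^2)^{-1}\big)^{-1}.
\]
Apply Lemma~\ref{le:pair} with $K=e^{\varepsilon\ell/2}$, so that $t_1=K^2\sigma^2$.

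Fix $\Theta,\Theta'\in\F$. Put $\mc V=\mc R(\A_\Theta)$, and let $k=k(\Theta,\Theta')$ and $\mc U$ be as in that lemma. The function $f$ is operator monotone, so $\mb C_{\Theta'}\succeq(t_1/16)\,\mb c_\lambda\mb c_\lambda^H$ for all $\lambda\in\Theta'$ and large $L$. As $f(x)\le x$, every $\mb z\in\mc U\cap\mc V^\perp$ satisfies
\[
\frac{t_1}{16}|\mb c_\lambda^H\mb z|^2\le\mb z^H\mb C_{\Theta'}\mb z\le K\,\mb z^H\mb C_\Theta\mb z\le K\sigma^2\|\mb z\|^2 .
\]
The projection $\mb Q$ onto $\mc U\cap\mc V^\perp$ thus has $\|\mb Q\mb a_\lambda\|\le4/\sqrt K+\rho=o(1)$ for all $\lambda\in\Theta'$. By Lemma~\ref{le:chirp}(b),
\begin{equation}
|\Theta'\setminus\mc N(\mc V)|\le k/\varepsilon^2. \label{eq:few}
\end{equation}

Call a pair admissible if $|\Theta\triangle\Theta'|\le\delta L$ and each of the two sets has at most $L/\ell^2$ cells outside $\Omega$. We count the admissible $\Theta'$ for given $\Theta$ and $k$. For $Q\ge2$ and $v\le\delta L$, a set of at most $QL$ elements has at most $(eQL/v)^v\le Q^ve^{O(\sqrt\delta L)}$ subsets of size at most $v$. The set $\Theta\triangle\Theta'$ splits into three parts.
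\begin{itemize}
\item The part in $\Theta\cup\mc N(\mc V)$, a set of size $O(L)$, can be chosen in $e^{O(\sqrt\delta L)}$ ways.
\item The remaining part inside $\Omega$ has size at most $\min\{\delta L,k/\varepsilon^2\}$ by \eqref{eq:few}. It can be chosen in $e^{O(\sqrt\delta L)}L^{o(1)k}$ ways.
\item The remaining part outside $\Omega$ can be chosen in at most $(L^2+1)^{L/\ell^2}=e^{O(d/\ell)}$ ways.
\end{itemize}
By \eqref{eq:regime}, the total is $\exp(O(b)+o(1)kr\ell)$. Lemma~\ref{le:pair} bounds the probability that $(\Gamma,\Gamma')$ is admissible with $k(\Gamma,\Gamma')\ge k_0$ by
\[
\sum_{k\ge k_0}\exp\big(O(b)-\varepsilon kr\ell/8\big).
\]
Since $b\ge d/\ell\to\infty$, this tends to zero for $k_0=Cb/(r\ell)$ with a large constant $C$. By Proposition~\ref{pr:list} and exchangeability, both $\Gamma$ and $\Gamma'$ have at most $L/\ell^2$ cells outside $\Omega$ whp.

In view of \eqref{eq:few}, we may thus let $\mc G(\mb c,\Theta)$ consist of all $\Theta'\in\F$ with $|\Theta\triangle\Theta'|\le\delta L$ and $|\Theta'\setminus\mc N(\mc V)|\le k_0/\varepsilon^2$. The logarithm of its size is $O(\sqrt\delta L+k_0\log L)=O(b)$.
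\end{IEEEproof}

\begin{proposition}\label{pr:supp}
Whp, $|\Gamma\triangle\Gamma'|=o(L)$.
\end{proposition}
\begin{IEEEproof}
Use Proposition~\ref{pr:few} with $\delta=2$. Whp, $\Gamma'\in\mc G(\mb c,\Gamma)$ and $\Gamma\in\mc G(\mb c,\Gamma')$, and these families have size $e^{O(d)}$. Apply Lemma~\ref{le:pair} conditionally on $\mb c$ alone, with $\mb C_\Theta=\A_\Theta\A_\Theta^H+\sigma^2\mb I$ and $K=1/\rho$. The probability that $k(\Gamma,\Gamma')\ge L\ell^{-1/4}$ is at most $o(1)+\exp(O(d)-d\ell^{1/4}/2)$. So whp there is a subspace $\mc U$ of codimension $k=o(L)$ with
\begin{equation}
\|\A_{\Gamma'}^H\mb z\|^2\le\rho^{-1}\big(\|\A_\Gamma^H\mb z\|^2+\sigma^2\|\mb z\|^2\big),\qquad \mb z\in\mc U. \label{eq:dom}
\end{equation}
We use \eqref{eq:dom} twice, noting that $\sigma\le\rho$ for large $L$.

First let $\mc V_0=\mc R(\A_\Gamma(\mb a))$, and let $\mb Q$ project onto $\mc U\cap\mc V_0^\perp$. Then $\|\mb Q\A_\Gamma\|^2=\rho^2\|\mb Q\A_\Gamma(\mb h)\|^2\le\rho^2L$. Summing \eqref{eq:dom} over an orthonormal basis of $\mc U\cap\mc V_0^\perp$ gives $\|\mb Q\A_{\Gamma'}\|^2\le2\rho L$. Hence $\sum_{\lambda\in\Gamma'}\|\mb Q\mb a_\lambda\|^2=O(\rho L)$, and all but $o(L)$ terms are at most $\varepsilon$. By Lemma~\ref{le:chirp}(b),
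\begin{equation}
|\Gamma'\setminus\mc N(\mc V_0)|=o(L). \label{eq:n0}
\end{equation}
The set $\mc N(\mc V_0)$ depends only on $\Gamma$, so it is independent of the dither. Split $\mc N(\mc V_0)\setminus\Gamma$, by a fixed rule, into $O(1)$ sets $N_i$ of size at most $4\varepsilon L$. Then $|\Gamma\cup N_i|\le L$. By Lemma~\ref{le:dither}(b), whp $\sn(\A_{\Gamma\cup N_i},\sqrt\sigma)=o(L)$ for all $i$.

Now let $\mb Q'$ project onto $\mc U\cap\mc R(\A_\Gamma)^\perp$, and put $\Theta_i=\Gamma\cup(\Gamma'\cap N_i)$. By \eqref{eq:dom}, the spectral norm of $\mb Q'\A_{\Theta_i}$ is at most $\sigma/\sqrt\rho\le\sqrt\sigma$. The matrix $(\mb I-\mb Q')\A_{\Theta_i}$ has rank at most $|\Gamma|+k$, so its kernel has dimension at least $|\Gamma'\cap N_i|-k$. On this kernel $\|\A_{\Theta_i}\mb x\|\le\sqrt\sigma\|\mb x\|$. Therefore
\[
|\Gamma'\cap N_i|\le k+\sn(\A_{\Theta_i},\sqrt\sigma)\le k+\sn(\A_{\Gamma\cup N_i},\sqrt\sigma)=o(L).
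\]
With \eqref{eq:n0} this gives $|\Gamma'\setminus\Gamma|=o(L)$. Exchangeability gives $|\Gamma\setminus\Gamma'|=o(L)$.
\end{IEEEproof}

\subsection{Recovery of the coefficients}
A few wrong cells could still cause a large error through the small singular values of $\A_{\Gamma\cup\Gamma'}$. We rule this out and thereby prove \eqref{eq:goal}.

Let $\mc K(\Gamma,\Gamma')\subseteq\C^{\Gamma\cup\Gamma'}\subseteq\C^\Sigma$ be spanned by the eigenvectors of $\A_{\Gamma\cup\Gamma'}^H\A_{\Gamma\cup\Gamma'}$ with eigenvalue at most $\sigma$. Its dimension is at most $\sn(\A_\Gamma,\sqrt\sigma)+|\Gamma'\setminus\Gamma|$. By Lemma~\ref{le:dither}(b) and Proposition~\ref{pr:supp}, there is a deterministic sequence $\delta\to0$ such that, whp,
\[
|\Gamma\triangle\Gamma'|\le\delta L\qquad\text{and}\qquad\dim\mc K(\Gamma,\Gamma')\le\delta L .
\]
Apply Proposition~\ref{pr:few} again, with this $\delta$. Whp $\Gamma'\in\mc G(\mb c,\Gamma)$, and now $\log|\mc G(\mb c,\Gamma)|=o(d)$.

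Given $(\mb c,\Gamma)$, the active rows of $\mb S$ are standard Gaussian. So each fixed $\Theta$ with $\dim\mc K(\Gamma,\Theta)\le\delta L$ satisfies
\[
\E\big[\exp\big(\tfrac12\|\mb P_{\mc K(\Gamma,\Theta)}\mb S\|^2\big)\,\big|\,\mb c,\Gamma\big]\le2^{\delta d}.
\]
Write $\mb P=\mb P_{\mc K(\Gamma,\Gamma')}$. Markov's inequality and a union bound over $\mc G(\mb c,\Gamma)$ give $\|\mb P\mb S\|^2=o(d)$ whp. By exchangeability, $\|\mb P\mb S'\|^2=o(d)$ whp as well.

Finally, $\mb W'=(\mb Y-\A\mb S')/\sigma$ is standard Gaussian, again by exchangeability. By the definition of $\mc K$, whp
\[
\|(\mb I-\mb P)(\mb S-\mb S')\|^2\le\sigma^{-1}\|\A(\mb S-\mb S')\|^2=\sigma\|\mb W-\mb W'\|^2=o(d).
\]
This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{th:main}.

\appendix

\begin{IEEEproof}[Proof of Lemma \ref{le:chirp}]
For $\lambda\ne\lambda'$, the inner product of $\mb a_\lambda$ and $\mb a_{\lambda'}$ is zero or a quadratic Gauss sum divided by $L$. So $|\mb a_\lambda^H\mb a_{\lambda'}|^2\le1/L$ for $L\ge5$ \cite{Al}. The left side of (a) equals $\sum_{\lambda,\lambda'}w_\lambda w_{\lambda'}(|\mb a_\lambda^H\mb a_{\lambda'}|^2-1/L)$, and only the diagonal terms can be positive. This proves (a).

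For (b), let $\mb P$ be a projection of rank $v$, and let $\Xi$ be the set of $\lambda$ with $\|\mb P\mb a_\lambda\|^2\ge v/L+\varepsilon$. Take $w$ to be the indicator of $\Xi$ and pair the matrix in (a) with $\mb P$. This gives $\varepsilon|\Xi|\le\sqrt{v|\Xi|}$, that is, $|\Xi|\le v/\varepsilon^2$. The choice $\mb P=\mb P_{\mc V}$ bounds $|\mc N(\mc V)|$.

The last claim is trivial if $k>\varepsilon L$. Otherwise take $\mb P=\mb I-\mb Q-\mb P_{\mc V}$, a projection of rank at most $k$. Every $\lambda\in\Theta\setminus\mc N(\mc V)$ has $\|\mb P\mb a_\lambda\|^2\ge2\varepsilon$ and hence lies in $\Xi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{le:dither}]
For $\lambda\ne\lambda'$, the point $G(\lambda-\lambda')$ is uniform on $\Sigma\setminus\{0\}$. By \eqref{eq:tight}, $\E|\mb h_\lambda^H\mb h_{\lambda'}|^2=(L-1)/(L^2-1)\le1/L$. Summing over pairs in $\Gamma$ proves (a) for $\mb h$. The coherence bound above proves it for $\mb a$.

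For (b), let $z$ be uniform on $\Sigma$ and independent of the probe, and put $\tilde\Gamma=G\Gamma+z$. The matrix $\A_\Gamma(\mb c)$ has the same singular values as $\A_{\tilde\Gamma}(\mb U_G\mb a+\rho\zeta\mb g)$. Any two distinct cells of $\Gamma$ are mapped to a uniformly distributed pair of distinct cells.

\emph{Choice of a minor.} Let $I_v=\{vm,\dots,vm+m-1\}$. For $0\le v\le\lfloor L/m\rfloor-3$, let $n_v$ be the number of cells $(k,l)\in\tilde\Gamma$ with delay $k\in I_v$. Keep $\min\{n_v,m\}$ of them, by a rule that does not depend on $(\xi,\zeta)$. Let $\Theta$ be the set of all kept cells.

The mean and the variance of $n_v$ are at most $m$, so $\E(n_v-m)_+\le\sqrt m$. Fewer than $3m$ delays lie outside these blocks. Hence
\begin{equation}
\E|\tilde\Gamma\setminus\Theta|\le L/\sqrt m+3m=O(L/\sqrt\ell). \label{eq:drop}
\end{equation}
Let $\mb X=\A_\Theta(\mb U_G\mb a+\rho\zeta\mb g)$. For each $v$, select the first $\min\{n_v,m\}$ rows in $I_{v+1}$. Let $P(\zeta,\xi)$ be the resulting maximal minor of $\mb X$.

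\emph{An extremal coefficient.} The kept shifts of $\mb g$ do not wrap around modulo $L$. So the coefficient of the top power $\zeta^{|\Theta|}$ in $P$ is
\[
\Big(\frac{\rho}{\sqrt{2m}}\Big)^{|\Theta|}\det\Big[\omega^{li}\,\xi^{(i-k)^2}\,1_{\{0\le i-k<2m\}}\Big]_{i,\,(k,l)} .
\]
By the rearrangement inequality, a bijection from rows to columns minimizes $\sum(i-k)^2$ exactly when the delay $k$ is nondecreasing in $i$. Such a bijection matches rows in $I_{v+1}$ with delays in $I_v$, so all its indicator factors equal one. It assigns to each delay a fixed set of consecutive rows. The coefficient of the lowest power of $\xi$ in the determinant is therefore, up to sign, a product of Vandermonde determinants with unimodular column factors. Its modulus is
\[
V=\prod_{(k,l),(k,l')\in\Theta,\ l<l'}|\omega^l-\omega^{l'}|>0 .
\]
By Jensen's formula, the mean of $\log|f|$ over the unit circle is at least the log-modulus of the highest, and of the lowest, nonzero coefficient of a polynomial $f$. Applying this in $\zeta$ and then in $\xi$ gives
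\[
\E_{\zeta,\xi}\log|P|\ge-L\log(\sqrt{2m}/\rho)+\log V .
\]
The difference of two distinct cells is uniform on $\Sigma\setminus\{0\}$ after applying $G$. Bounding the negative terms of $\log V$ by those of all pairs in $\tilde\Gamma$, we find
\[
\E\log V\ge-\frac{\binom L2}{L^2-1}\sum_{l=1}^{L-1}\log_+\frac1{|1-\omega^l|}\ge-O(L).
\]
Thus $\E\log|P|\ge-O(L\sqrt\ell)$.

\emph{Counting singular values.} By the Cauchy--Binet formula, the bound $\|\mb X\|^2\le4L$ and the inequality $\log x\le x$,
\[
2\log|P|\le\log\det(\mb X^H\mb X)\le4L-\gamma\ell\,\sn(\mb X,\sigma^\gamma).
\]
Hence $\E\,\sn(\mb X,\sigma^\gamma)=O(L/\sqrt\ell)$. Restoring the columns in $\tilde\Gamma\setminus\Theta$ and using \eqref{eq:drop} proves (b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{le:pair}]
Let $\mu_\Theta$ be the prior, $p_\Theta$ the conditional density of $\mb Y$, and $p=\sum_\Theta\mu_\Theta p_\Theta$. Since $p\ge\sqrt{\mu_\Theta p_\Theta\mu_{\Theta'}p_{\Theta'}}$,
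\[
\PP(\Gamma=\Theta,\Gamma'=\Theta')=\int\frac{\mu_\Theta p_\Theta\,\mu_{\Theta'}p_{\Theta'}}{p}\le\frac{\mu_\Theta+\mu_{\Theta'}}2\int\sqrt{p_\Theta p_{\Theta'}} .
\]
The last Gaussian integral is largest when the means agree. It then equals $\prod_i\big(2\sqrt{x_i}/(1+x_i)\big)^r$, where the $x_i$ are the eigenvalues of $\mb C_\Theta^{-1}\mb C_{\Theta'}$. Each ratio is at most one, and at most $2/\sqrt K$ if $x_i\notin[1/K,K]$. Summing over the symmetric set $\mc E$ gives the first claim. For the second, diagonalize the two quadratic forms simultaneously and let $\mc U$ be spanned by the eigenvectors with $x_i\le K$.
\end{IEEEproof}

\end{document}
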